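# A short proof of Sun's stability criterion, with the best uniform constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that a convolution-dominated matrix is bounded below on $\ell^p$ if and only if its diagonal blocks at one scale are bounded below by more than an explicit threshold. We prove this in a page, for all $1\le p\le\infty$ at once and for arbitrary relatively separated index sets in $\mathbb R^d$. The idea is that a single sequence dominates the images of all the localized pieces of a vector. A short supplement replaces Sun's constant $2(5+2^{1-p})^{d/p}$ by $2$, which is the best constant independent of $p$.

## 1. The theorem

Fix $1\le p\le\infty$. We write $\|\cdot\|$ for the $\ell^p$ norm on any index set and $|x|_\infty$ for the maximum norm on $\mathbb R^d$. Absolute values of sequences and matrices, and inequalities between them, are entrywise.

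Put $Q=[-\frac12,\frac12)^d$. A set $\Lambda\subset\mathbb R^d$ is *relatively separated* if
$$R(\Lambda)=\sup_{z\in\mathbb R^d}\#\{x\in\Lambda: z-x\in Q\}<\infty .$$
Let $\Lambda,\Lambda'$ be nonempty relatively separated sets. A matrix $A=(a(x,y))_{x\in\Lambda,\,y\in\Lambda'}$ is *convolution-dominated* if
$$\|A\|_{\mathcal C}=\sum_{k\in\mathbb Z^d}h(k)<\infty,\qquad h(k)=\sup\{|a(x,y)|: x-y\in k+\overline Q\},$$
where $\sup\emptyset=0$. For real $s\ge0$, the truncation $A_s$ keeps the entries with $|x-y|_\infty<s$ and sets the others to zero. For integers $N\ge1$ put
$$\varepsilon_N=\rho\inf_{0\le s\le N}\Big(\|A-A_s\|_{\mathcal C}+\frac{ds}{N}\|A\|_{\mathcal C}\Big),\qquad \rho=R(\Lambda)^{1/p}R(\Lambda')^{1-1/p}.$$

Let $\nu=\inf_{\|c\|=1}\|Ac\|$ be the lower bound of $A$. Let $\chi_n^N$ denote multiplication by the indicator of the cube $|x-n|_\infty<N$. The *block lower bound* $\nu_N$ is the largest number such that
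$$\|\chi_n^{2N}A\chi_n^Nc\|\ge\nu_N\|\chi_n^Nc\|\qquad\text{for all } n\in N\mathbb Z^d,\ c\in\ell^p(\Lambda').$$

**Theorem 1 (Sun [1]).** *Let $A$ be convolution-dominated and let $K=2(5+2^{1-p})^{d/p}$, with $K=2$ for $p=\infty$. The following are equivalent.*

- (i) *$A$ is $\ell^p$-stable: it is bounded from $\ell^p(\Lambda')$ to $\ell^p(\Lambda)$, and $\nu>0$.*
- (ii) *There are $C_0>0$ and $N_0$ such that $\nu_N\ge C_0$ for all $N\ge N_0$.*
- (iii) *$\nu_N>K\varepsilon_N$ for some $N$.*

This is Theorem 3.1 of [1], whose constant $\alpha$ is any number in $(K\varepsilon_N,\nu_N]$. The main theorem of [1], Theorem 2.1, is the case $\Lambda=\Lambda'=\mathbb Z$, in which $d=\rho=1$.

## 2. Earlier work and what is new

The substantial implication is (iii)⇒(i). Sun's proof replaces $A$ by the band matrix $A_N$ and estimates its commutators with cutoffs of radius $N$. It localizes those commutators with a second family of cutoffs of radius $4N$, sums the errors, and passes back to $A$. It rests on three lemmas, two of them quoted from Shin and Sun [2], and omits the details for $p=\infty$. The graph version of Cheng, Jiang and Sun [3] also uses band approximation.

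Several related results localize the lower bound of an operator.

- Tessera [4, §4] treats matrices on doubling spaces whose rows are supported in balls of bounded radius. He colours a cover by balls, selects one colour class, proves a pointwise estimate for a Lipschitz cutoff, and uses disjointness of supports.
- Lindner and Seidel [5, Proposition 6] treat band operators on $\ell^p(\mathbb Z^d)$ and then pass to norm limits. For $p<\infty$ they give two arguments with error of order $N^{-1/p}$. For $p=\infty$ they use a separate Lipschitz cutoff argument.
- Chandler-Wilde, Chonchaiya and Lindner [6] find the optimal error, of order $1/N$, for tridiagonal operators on $\ell^2(\mathbb Z)$. There are extensions to Abelian groups [7] and to band operators on doubling groups [8]. These results use windows at every position, whereas Theorem 1 uses only the grid $N\mathbb Z^d$.

I know of no proof other than Sun's that gives Theorem 1 with its explicit threshold.

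**The simplification.** We keep Sun's idea of a trapezoidal cutoff, and we estimate its effect pointwise, as Tessera does. The new step is to bound the images of all the localized pieces by one sequence $g$ that does not depend on the piece. The projections $\chi_n^{2N}$, which are already in the hypothesis, then make these bounds summable.

As a result we work directly with $A$. There is no reduction to band matrices, no commutator lemma, no second family of cutoffs, no colouring or averaging over translates, and no separate argument for $p=\infty$. The only tool is Schur's test, whose proof is included. Section 3 is the whole proof, and it works with the smaller constant $2\cdot4^{d/p}$.

**The constant.** Sun [1, end of §2] expected that his constant could be improved. Section 4, which is not needed for Theorem 1, proves the following by the same pointwise estimate. To my knowledge it is new.

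**Theorem 2.** *For every convolution-dominated $A$ and all $p$, $d$ and $N$,*
$$\nu-\varepsilon_N\le\nu_N\le\nu+2\varepsilon_N .$$
*Hence Theorem 1 holds with $K=2$. In each dimension, no smaller constant works for $p=1$. For $d=1$ and $p=2$, the best constant is $\pi/2$.*

## 3. Proof of Theorem 1

**Schur's test.** Group the entries of a row of $A$ according to the tile $k+Q$ containing $x-y$. Each group has at most $R(\Lambda')$ entries, so the row sums of $|A|$ are at most $R(\Lambda')\|A\|_{\mathcal C}$. Using the tiles $k-Q$ shows likewise that the column sums are at most $R(\Lambda)\|A\|_{\mathcal C}$. Therefore every convolution-dominated matrix satisfies
$$\|Ac\|\le\rho\|A\|_{\mathcal C}\|c\|. \tag{1}$$
For $p=\infty$ this is the row bound. For $p<\infty$, sum over $x$ the Hölder inequality
$$|(Ac)(x)|^p\le\Big(\sum_y|a(x,y)|\Big)^{p-1}\sum_y|a(x,y)|\,|c(y)|^p .$$

**The error matrix.** Given $N$, put
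$$w(x,y)=\min\Big(1,\frac{d\,|x-y|_\infty}{N}\Big),\qquad B=\big(w(x,y)\,|a(x,y)|\big)_{x\in\Lambda,\,y\in\Lambda'} .$$
For every $s\ge 0$ we have $0\le B\le|A-A_s|+\frac{ds}{N}|A|$. So (1), applied to $B$, gives
$$\|Bc\|\le\varepsilon_N\|c\|. \tag{2}$$
Also $\varepsilon_N\to0$ as $N\to\infty$: take $s=\sqrt N$ and use $\|A-A_s\|_{\mathcal C}\le\sum_{|k|_\infty\ge s-1/2}h(k)$.

**(i)⇒(ii).** Let $u=\chi_n^Nc$. If $|x-n|_\infty\ge2N$ and $u(y)\ne0$, then $w(x,y)=1$. Thus $|Au|\le|\chi_n^{2N}Au|+B|u|$. Taking norms and using (2), we get
$$\nu_N\ge\nu-\varepsilon_N. \tag{3}$$
The right side exceeds $\nu/2$ for all large $N$.

**(ii)⇒(iii).** This holds because $\varepsilon_N\to0$.

**(iii)⇒(i).** Fix $c\in\ell^p(\Lambda')$ and put
$$g=|Ac|+2B|c| .$$
For $n\in N\mathbb Z^d$ let
$$\psi_n(x)=\min\big(1,\ \max(0,\ 2-2|x-n|_\infty/N)\big).$$
Then $0\le\psi_n\le1$ and $|\psi_n(x)-\psi_n(y)|\le2w(x,y)$. So the identity
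$$A(\psi_nc)(x)=\psi_n(x)\,(Ac)(x)+\sum_y a(x,y)\big(\psi_n(y)-\psi_n(x)\big)c(y) \tag{4}$$
shows that $|A(\psi_nc)|\le g$ for every $n$. Since $\psi_nc=\chi_n^N\psi_nc$, it follows that
$$\nu_N\|\psi_nc\|\le\|\chi_n^{2N}g\| .$$

Take the $\ell^p$ norm of both sides with respect to $n$. Every point $x$ has $\psi_n(x)=1$ for some $n$, and lies in at most $4^d$ of the cubes $|x-n|_\infty<2N$. Hence, by (2),
$$\nu_N\|c\|\le4^{d/p}\|g\|\le4^{d/p}\big(\|Ac\|+2\varepsilon_N\|c\|\big).$$
Thus $\nu\ge4^{-d/p}\nu_N-2\varepsilon_N$. This is positive for the $N$ in (iii), because $K\ge2\cdot4^{d/p}$. Finally, $A$ is bounded by (1). ∎

## 4. The best constant: proof of Theorem 2

To remove the factor $4^{d/p}$, we use cutoffs whose values at each point form a unit vector of $\ell^p$. Such $p$-partitions of unity are standard in coarse geometry; see Špakula and Willett [9, Definition 6.1]. Our choice rests on the fact that a quarter of the $\ell^p$ unit circle has $\ell^1$-length $2$ for every $p$.

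**Lemma.** *There is a map $\Phi=(\phi_n)_n:\mathbb R^d\to\ell^p(N\mathbb Z^d)$ such that*
$$\|\Phi(x)\|=1,\qquad \|\Phi(x)-\Phi(y)\|\le2w(x,y),\qquad \phi_n(x)=0\ \text{ if }|x-n|_\infty\ge N .$$

*Proof.* The arc $\{(u,v)\in[0,1]^2:\|(u,v)\|=1\}$ runs from $(1,0)$ to $(0,1)$, with $u$ nonincreasing and $v$ nondecreasing. Along it, $v-u$ increases continuously and strictly from $-1$ to $1$. Parametrize it by $t\in[0,N]$ so that $v(t)-u(t)=2t/N-1$. By monotonicity,
$$|u(t)-u(t')|+|v(t)-v(t')|=2|t-t'|/N .$$
With $e_n$ the standard unit vectors of $\ell^p(N\mathbb Z)$, define
$$\gamma(n+t)=u(t)e_n+v(t)e_{n+N}\qquad(n\in N\mathbb Z,\ 0\le t\le N).$$
The pieces agree at their endpoints, so $\gamma$ is a $2/N$-Lipschitz path of unit vectors. Its coordinate $\gamma_n$ vanishes outside $(n-N,n+N)$.

Now put $\phi_n(x)=\prod_{i=1}^d\gamma_{n_i}(x_i)$, which has the required support. The $\ell^p$ norm is multiplicative on tensor products, so $\|\Phi(x)\|=1$. Changing one coordinate at a time gives $\|\Phi(x)-\Phi(y)\|\le2d|x-y|_\infty/N$. This distance is also at most $2$. ∎

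**The inequalities.** The lower bound is (3), whose proof did not use (i). For the upper bound, write (4) with $\phi_n$ in place of $\psi_n$. For fixed $x$, take the $\ell^p$ norm in $n$. The triangle inequality and the lemma give
$$\big\|\big(A(\phi_nc)(x)\big)_n\big\|\le g(x).$$
The $\ell^p$ norms in $n$ and in the space variable can be taken in either order. Therefore
$$\nu_N\|c\|=\nu_N\big\|(\|\phi_nc\|)_n\big\|\le\big\|(\|A(\phi_nc)\|)_n\big\|\le\|g\|\le\|Ac\|+2\varepsilon_N\|c\| .$$
This proves $\nu_N\le\nu+2\varepsilon_N$, and hence Theorem 1 with $K=2$.

**Sharpness for $p=1$.** Let $\Lambda=\Lambda'=\mathbb Z^d$, let $S$ be the unit shift in the first coordinate, and let $A=I-S$. Testing on indicators of long segments in that direction gives $\nu=0$. For $N=1$, each block is a single column with nonzero entries $1$ and $-1$, so $\nu_1=2$. Letting $s\downarrow0$ gives $\varepsilon_1=1$. So (iii) holds for every $K<2$, while (i) fails.

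**The case $d=1$, $p=2$.** In the lemma, use instead
$$(u(t),v(t))=\Big(\cos\frac{\pi t}{2N},\ \sin\frac{\pi t}{2N}\Big).$$
Now $\gamma$ is $\pi/(2N)$-Lipschitz. Any two of its values are nonnegative unit vectors, so their distance is at most $\sqrt2<\pi/2$. Hence $\|\gamma(x)-\gamma(y)\|\le\frac\pi2w(x,y)$. The argument above, with $g=|Ac|+\frac\pi2B|c|$, gives $\nu_N\le\nu+\frac\pi2\varepsilon_N$.

For sharpness take $A=S-S^{-1}$ on $\mathbb Z$ and $N\ge2$; compare the optimal tridiagonal estimate in [6]. Again $\nu=0$, and letting $s\downarrow1$ gives $\varepsilon_N\le2/N$. If $c$ is supported in $(n-N,n+N)$, then
$$\|\chi_n^{2N}Ac\|^2=\sum_j|c(j+1)-c(j-1)|^2 .$$
By parity, this splits into the quadratic forms of the tridiagonal matrices $(-1,2,-1)$ of sizes $N$ and $N-1$. The matrix of size $m$ has least eigenvalue $4\sin^2\frac{\pi}{2m+2}$. So
$$\nu_N=2\sin\frac{\pi}{2N+2}\sim\frac{\pi}{N}.$$
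For every $K<\pi/2$, condition (iii) therefore holds for large $N$, while (i) fails. ∎
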